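\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\HR[2]{\left\langle #1\right\rangle_{#2}}
\newcommand\ssum{\sideset{}{^*}\sum}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Unimodal sequences and the spt-function mod $4$]
{A short proof of the mod $4$ congruences for unimodal sequences and the spt-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020 Chen and Garvan proved the mod $4$ conjectures of Bryson, Ono, Pitman
and Rhoades for strongly unimodal sequences, of Kim, Lim and Lovejoy for
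odd-balanced unimodal sequences, and of Garvan for the spt-function. We give a
short proof of all of them. The link with the Hurwitz class number comes from
one Laurent coefficient of a product of theta quotients. The arithmetic is then
settled by one ambiguous quadratic form and one involution on ideals of
$\Z[\sqrt6]$. Neither Hecke operators nor computer verification is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We give a new proof of the congruences mod $4$ that Chen and Garvan \cite{CG}
established for two kinds of unimodal sequence and for the spt-function.

A sequence of positive integers is \textbf{strongly unimodal} if it rises
strictly to a peak and then falls strictly. Its \textbf{size} is the sum of
its terms. Its \textbf{rank} is the number of terms following the peak less
the number preceding it. Write $u(n)$ for the number of these sequences of size
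$n$, and $u(a,4;n)$ for the number of those whose rank is $a$ mod $4$. A
sequence that rises weakly to a strict peak and then falls weakly is
\textbf{odd-balanced} if the peak is even, neither side repeats an even term,
and the two sides have the same odd terms. Write $v(n)$ for the number of
these of size $2n+2$. With $z$ marking the rank and
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, the generating functions are
\cite{BOPR,KLL}
\begin{align*}
\mathcal U(z;q)&=\sum_{n\ge0}(-zq;q)_n(-q/z;q)_n\,q^{n+1},\\
\mathcal V(z;q)&=\sum_{n\ge0}\frac{(-zq;q)_n(-q/z;q)_n\,q^{n}}{(q;q^2)_{n+1}}.
\end{align*}
We need four specializations:
\begin{align*}
U(q)&=\mathcal U(1;q)=\sum_{n\ge1} u(n)q^n,&
\psi(q)&=\mathcal U(i;q)=\sum_{n\ge1} N_\psi(n)q^n,\\
V(q)&=q\mathcal V(1;q)=\sum_{n\ge1} v(n-1)q^n,&
A(q)&=q\mathcal V(i;q)=\sum_{n\ge1} N_A(n)q^n.
\end{align*}
Here $\psi$ and $A$ are the mock theta functions of orders three and two that
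usually bear these names \cite{BOPR,KLL}. Andrews's function $\spt(n)$ counts
the smallest parts in all partitions of $n$. By a theorem of Andrews, Garvan
and Liang \cite{AGL},
\begin{equation}
\label{eq:AGL}
\spt(n)\equiv(-1)^{n-1}N_\psi(n)\pmod4.
\end{equation}

The results to be proved are as follows. Put $\varepsilon(\ell)=-1$ if
$\ell\equiv\pm5\pmod{24}$, and $\varepsilon(\ell)=1$ otherwise.

\begin{theorem}[Chen and Garvan]
\label{thm:24}
Let $n\ge1$ and $24n-1=\ell k$, where $\ell\not\equiv23\pmod{24}$ is prime and
$\leg k\ell=\varepsilon(\ell)$.
\begin{enumerate}
\item[(1)] We have $\spt(n)\equiv N_\psi(n)\equiv0\pmod 4$ and
$u(0,4;n)\equiv u(2,4;n)\pmod4$.
\item[(2)] If $\ell\equiv7,11,13,17\pmod{24}$, then $u(n)\equiv0\pmod4$, and
$u(a,4;n)$ is even for every $a$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Chen and Garvan]
\label{thm:8}
Let $n\ge1$ and $8n-1=\ell k$, where $\ell\not\equiv7\pmod8$ is prime and
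$\leg k\ell=1$. Then $N_A(n)\equiv0\pmod4$. If $\ell\equiv\pm3\pmod8$, then
also $v(n-1)\equiv0\pmod4$.
\end{theorem}

\begin{remark}
If $n=\ell t-\frac1{24}(\ell^2-1)$, then $k=24t-\ell$ and
$\leg k\ell=\leg6\ell\leg t\ell$. So the hypothesis of Theorem \ref{thm:24}
says that $\leg t\ell=1$ for $\ell\equiv1\pmod{24}$ and $\leg t\ell=-1$ for the
other primes. The theorem therefore contains the conjecture of Bryson, Ono,
Pitman and Rhoades \cite[Conjecture 1.6]{BOPR} and Garvan's spt conjecture.
Theorem \ref{thm:8} consists of the conjectures of Kim, Lim and Lovejoy
\cite{KLL}, as corrected in \cite{CG}.

In both theorems $k$ is \emph{not a square}, because $k\equiv-\ell\not\equiv1$
modulo $24$ or $8$ respectively.
\end{remark}

Chen and Garvan's idea, which we keep, is to relate these coefficients to the
Hurwitz class number $H(N)$, and to compare Hecke--Rogers series that differ
only in their signs. They reach $H(24n-1)$ through a sixth order mock theta
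function, by a $3$-dissection of Appell--Lerch sums and several eta-quotient
identities checked by computer. They then classify the residues mod $4$ by
prime factorization. For this they use class number results of Hasse and
Pizer, formulas of Lovejoy and of Andrews, Dyson and Hickerson \cite{ADH}, the
Hecke relations for $H(N)$, and a Hecke-type congruence for $\spt(n)$. Later
D.~Chen and R.~Chen \cite{CC} found a Hecke--Rogers series for $H(24n-1)$
itself and noticed its likeness to the series for $\psi(q)$. Their proof also
rests on a $3$-dissection, the Appell--Lerch theory of \cite{HM}, and computer
verification.

None of these steps is needed here. In Section \ref{sec:class} we find
$H(\ell k)$ mod $4$, whether or not $k$ is square-free, and we derive the
identity of \cite{CC} directly from reduced forms. In Section \ref{sec:HR} we
obtain the series for $U$ and $\psi$ together by a change of variables, and
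deduce formulas mod $4$ for all four sets of coefficients. Section
\ref{sec:proofs} completes the proofs. Besides classical results and the facts
recalled above, we quote only the expansions \eqref{eq:HL} and \eqref{eq:Mo} of
$\mathcal U$ and $\mathcal V$, which are also starting points in \cite{CG}.

We write $\chi_D$ for the Dirichlet character $\leg D\cdot$ modulo $|D|$. Thus
$\chi_{-8}=\chi_{-4}\chi_8$ and $\chi_{12}=\chi_{-3}\chi_{-4}$. Let
$J_m=(q^m;q^m)_\infty$. Jacobi's triple product identity
$$
j(z;q):=(z;q)_\infty(q/z;q)_\infty(q;q)_\infty
=\sum_{t\in\Z}(-1)^tq^{t(t-1)/2}z^t
$$
gives
$$
\theta:=\sum_{t\in\Z}(-1)^tq^{t^2}=\frac{J_1^2}{J_2}.
$$
It also gives Euler's pentagonal number theorem, which we use in the form
\begin{equation}
\label{eq:euler}
\sum_{t\in\Z}(-1)^tq^{((x+6t)^2-1)/24}=\chi_{12}(x)J_1\qquad(x\text{ odd}).
\end{equation}
When $3\mid x$, the terms $t$ and $-t-x/3$ cancel.

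All our Hecke--Rogers series run over one of the families of finite sets
\begin{align*}
R_8(n)&=\{(x,y)\in\Z^2:\ x^2-2y^2=8n-1,\ \ 0<2y<x\},\\
R_{24}(n)&=\{(x,y)\in\Z^2:\ 2x^2-3y^2=24n-1,\ \ 0<3y<2x\}.
\end{align*}
In both cases $x$ and $y$ are odd, and in the second $3\nmid x$. Reducing the
equations mod $16$ shows that
\begin{equation}
\label{eq:sign}
\chi_8(x)=(-1)^n\ \text{ on }R_8(n),\qquad
\chi_8(y)=(-1)^n\ \text{ on }R_{24}(n).
\end{equation}
For $M\in\{8,24\}$ we abbreviate
$$
\HR{f}{M}=\sum_{n\ge1}q^n\sum_{(x,y)\in R_M(n)}f(x,y).
$$

\section{The Hurwitz class number}
\label{sec:class}

We only meet $N\equiv3\pmod4$ with $N/3$ not a square. For such $N$, the
Hurwitz class number $H(N)$ is the number of $\mathrm{SL}_2(\Z)$-classes of
positive definite forms $[a,b,c]=aX^2+bXY+cY^2$ of discriminant $-N$, primitive
or not. These forms have no automorphs other than $\pm1$. The primitive classes
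form a group, whose order is denoted by $h(-N)$.

\subsection{A congruence}

Let $d(k)$ be the number of divisors of $k$, and $\omega(k)$ the number of its
distinct prime factors. The next lemma is an exercise in Gauss's genus theory.

\begin{lemma}
\label{lem:genus}
Suppose $\ell k\equiv3\pmod4$, where $\ell$ is prime, $\ell\nmid k$, and $k>0$
is not a square. Then, modulo $4$,
$$
H(\ell k)\equiv
\begin{cases}
0,&\text{if }\leg k\ell=1,\\
d(k),&\text{if }\leg k\ell=-1.
\end{cases}
$$
\end{lemma}

\begin{proof}
We have
$$
H(\ell k)=\sum_{f^2\mid k}h(-\ell k/f^2),\qquad
d(k)=\sum_{f^2\mid k}2^{\omega(k/f^2)}.
$$
Each $k/f^2$ satisfies the same hypotheses as $k$ and has the same Legendre
symbol. So it suffices to show that $h=h(-\ell k)$ is congruent to $0$ in the
first case and to $2^{\omega(k)}$ in the second.

The principal genus is the subgroup of squares, and its index is
$2^{\omega(k)}$ \cite[Theorem 3.15]{Cox}. This settles the case
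$\omega(k)\ge2$. Otherwise $k$ is an odd power of a prime, and the $2$-part of
the class group is cyclic and nontrivial. Then $h$ is even, and $4\mid h$
exactly when the class of order $2$ lies in the principal genus.

That class contains $F=[\ell,\ell,(\ell+k)/4]$. Indeed, $F$ is primitive and
ambiguous. If it were principal, then $4\ell=X^2+\ell kY^2$ would be soluble,
giving $\ell\mid X$ and $4=\ell(X/\ell)^2+kY^2$, which is impossible for odd
$\ell,k\ge3$. Since $F(-1,2)=k$ and $F(1,0)=\ell$, the two genus characters of
$F$ are $\leg k\ell$ and $\leg\ell k$. They are equal by quadratic reciprocity.
So $4\mid h$ if and only if $\leg k\ell=1$.
\end{proof}

\subsection{Generating functions}

We first count reduced forms. Formula \eqref{eq:red24} is Humbert's
\cite[p.~442]{Hu}. It is recorded in \cite{CG}, but not used there.

\begin{lemma}
\label{lem:red}
For $n\ge1$ we have, with all variables in $\Z$,
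\begin{align}
H(8n-1)&=\#\{(a,b,c):8ac-b^2=8n-1,\ 0<b<2a,\ b<2c\},\label{eq:red8}\\
H(24n-1)&=\#\{(x,y,w):2x^2-3y^2-6w^2=24n-1,\label{eq:red24}\\
&\hspace{11em}0<3y<2x,\ 3|w|<x\}.\nonumber
\end{align}
\end{lemma}

\begin{proof}
Let $\nu\in\{2,6\}$ and $N=4\nu n-1$. For each prime $p\mid\nu$, a form of
discriminant $-N$ has exactly two zeros in $\mathbb P^1(\mathbb F_p)$. Hence
the positive definite forms $[\nu a,-b,c]$ with $4\nu ac-b^2=N$ fall into
$2^{\omega(\nu)}H(N)$ classes under $\Gamma_0(\nu)$. The root $\tau$ of such a
form in the upper half-plane has $\RE\tau=b/(2\nu a)$ and $|\tau|^2=c/(\nu a)$.

The Ford fundamental domain of $\Gamma_0(\nu)$ is the part of the strip
$|\RE\tau|\le\frac12$ where
$$
|2\tau\pm1|\ge1\quad(\nu=2),\qquad
|6\tau\pm1|\ge1\ \text{ and }\ |12\tau\pm5|\ge1\quad(\nu=6).
$$
No further circles are needed, as these regions already have the correct areas
$\pi$ and $4\pi$. Since $b$ is odd, no root lies on the boundary, and half of
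the roots in the domain have $b>0$. For $\nu=2$ this is \eqref{eq:red8}.

For $\nu=6$ we get $2H(N)$ triples for which
$$
b,\qquad 12a+12c-5b,\qquad 6a-b,\qquad 6c-b
$$
are positive. Put $x=3a+3c-b$, $y=2a+2c-b$ and $w=a-c$. The four quantities
become $2x\mp3y$ and $x\pm3w$, and $N=2x^2-3y^2-6w^2$. Every integer solution
of this equation has $y$ and $x+w$ odd, so the inverse substitution
$b=2x-3y$, $a=(x-y+w)/2$, $c=(x-y-w)/2$ is integral. Half of the solutions have
$y>0$, and \eqref{eq:red24} follows.
\end{proof}

Define $\mathscr H_M=\sum_{n\ge1}H(Mn-1)q^n$.

\begin{theorem}
\label{thm:H}
For $M=8$ and $M=24$ we have
$$
\theta\,\mathscr H_M=-\HR{\chi_{-4}(xy)\,y}{M}.
$$
\end{theorem}

\begin{remark}
In other notation, the case $M=8$ is due to Humbert \cite[p.~376]{Hu} and the
case $M=24$ to Chen and Chen \cite{CC}. Our proof multiplies Laurent expansions
of theta quotients. This method goes back to Hermite and was developed by
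Humbert.
\end{remark}

\begin{proof}
We work in the annulus $0<|q|<|z|<1$, and write $j(z)=j(z;q)$ and
$\sum^*=\sum_{r,s\ge0}-\sum_{r,s<0}$. We use two classical expansions (see, for
example, \cite{HM}). The first is Kronecker's identity
$$
\ssum X^rY^sq^{rs}=\frac{J_1^3\,j(XY)}{j(X)j(Y)}\qquad(|q|<|X|,|Y|<1).
$$
The second is the partial fraction expansion
\begin{equation}
\label{eq:P}
P(z):=\frac{J_1^3}{j(z)}=\sum_{r\in\Z}\frac{(-1)^rq^{r(r+1)/2}}{1-zq^r}
=\ssum(-1)^rq^{r(r+1)/2+rs}z^s.
\end{equation}
Let $g(z)=j(qz^2;q^2)=\sum_t(-1)^tq^{t^2}z^{2t}$. Since
$j(z;q^2)j(qz;q^2)=j(z)J_2^2/J_1$, Kronecker's identity in the bases $q$ and
$q^2$ gives
$$
K(z):=\ssum z^{r+s}q^{rs}=\frac{J_1^3\,j(z^2)}{j(z)^2},\qquad
L(z):=\ssum z^{r+s}q^{2rs+s}=\frac{J_1J_2\,g(z)}{j(z)}.
$$
In particular
\begin{equation}
\label{eq:key}
\theta L=gP.
\end{equation}
We shall multiply \eqref{eq:key} by $zP'/P$ when $M=8$, and by $K$ when $M=24$,
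and take the coefficient of $z^{-1}$. Setting $w=r-s$ in $K$ and
$y=|2r-2s+1|$ in $L$, we find
\begin{align}
[z^m]K&=\sgn(m+1)\sum_{\substack{|w|<|m+1|\\ w\equiv m\ (2)}}q^{(m^2-w^2)/4},
\label{eq:Km}\\
[z^{-1-m}]L&=-\sgn(m)\sum_{\substack{0<y<2|m|\\ y\text{ odd}}}
q^{((2m+1)^2-y^2)/8}.\label{eq:Lm}
\end{align}

\subsubsection*{Case $M=8$}
Logarithmic differentiation of the product for $j(z)$ gives
$zP'/P=\sum_{m\ne0}z^m/(1-q^m)$. When we multiply by $L$ and use
\eqref{eq:Lm}, the indices $m$ and $-m$ contribute equally. So
$$
[z^{-1}]\,\frac{zP'}{P}L
=-2\sum_{a\ge1}\sum_{\substack{0<y<2a\\ y\text{ odd}}}
\frac{q^{((2a+1)^2-y^2)/8}}{1-q^a}=-2\mathscr H_8.
$$
The last step is \eqref{eq:red8}, because with $b=2a-y$ the summand equals
$\sum_{c>b/2}q^{(8ac-b^2+1)/8}$.

On the other side, \eqref{eq:P} gives
$$
[z^{-1}]\,g\,zP'=\ssum_{s\text{ odd}}(-1)^{r+t}s\,q^{t^2+r(r+1)/2+rs},
\qquad t=-\frac{s+1}2.
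$$
Put $x=2(r+s)+1$ and $y=s$, so that $x-2y=2r+1$. The summand becomes
$\chi_{-4}(xy)\,y\,q^{(x^2-2y^2+1)/8}$. The terms with $r,s\ge0$ give
$\HR{\chi_{-4}(xy)y}{8}$, and so do the others after
$(x,y)\mapsto(-x,-y)$. This proves the first case.

\subsubsection*{Case $M=24$}
Multiply \eqref{eq:Km} by \eqref{eq:Lm} and sum over $m$. Then $x=|3m+1|$ runs
once over the positive integers prime to $3$. The summation conditions become
$$
0<3y<2x,\qquad 3|w|<x,\qquad y\text{ and }x+w\text{ odd},
$$
and the exponent of $q$ is $(2x^2-3y^2-6w^2+1)/24$. Every term has sign $-1$,
since there are no terms for $m=0,-1$. By \eqref{eq:red24},
$$
[z^{-1}]\,KL=-\mathscr H_{24}.
$$

For the other side we claim that
\begin{equation}
\label{eq:KP}
KP=\frac{J_1^6\,j(z^2)}{j(z)^3}
=\sum_{r\in\Z}(-1)^rq^{r(r+1)/2}z^r\frac{1+zq^r}{(1-zq^r)^2}.
\end{equation}
The quotient and the sum are meromorphic for $z\ne0$, have poles only at powers
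of $q$, and satisfy $F(qz)=-F(z)/(qz)$. Near $z=1$ both equal
$(1+z)/(1-z)^2+O(1)$, because $j(z)=(1-z)J_1^3\,(1+O((1-z)^2))$. Their
difference is therefore holomorphic for $z\neq0$. The functional equation
determines all its Laurent coefficients from one of them, so it is a constant
multiple of $j(qz)$. At $z=-1$ the quotient vanishes, and so does the sum, in
which the terms $r$ and $-r$ cancel. As $j(-q)\ne0$, this proves \eqref{eq:KP}.

Expanding \eqref{eq:KP} in the annulus gives
$KP=\sum^*(-1)^r(2s+1)q^{r(r+1)/2+rs}z^{r+s}$. Hence
$$
[z^{-1}]\,gKP=\ssum_{r+s\text{ odd}}(-1)^{r+t}(2s+1)q^{t^2+r(r+1)/2+rs},
\qquad t=-\frac{r+s+1}2.
$$
Put $x=3(r+s)+2$ and $y=2s+1$, so that $2x-3y=6r+1$. The summand becomes
$\chi_{-4}(xy)\,y\,q^{(2x^2-3y^2+1)/24}$. The terms with $r,s\ge0$ give the
part of $\HR{\chi_{-4}(xy)y}{24}$ with $x\equiv5\pmod6$. After
$(x,y)\mapsto(-x,-y)$, the others give the part with $x\equiv1\pmod6$.
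\end{proof}

\section{Hecke--Rogers series and congruences}
\label{sec:HR}

\subsection{The four series}

With $\sum^*$ as above, Hikami and Lovejoy \cite[Theorem 4.1]{HL} and Mortenson
\cite[p.~258]{Mo} proved, respectively,
\begin{align}
(1+z)J_1\,\mathcal U(z;q)&=q\ssum(-1)^rz^{-s}q^{r(3r+5)/2+2rs+s(s+3)/2},
\label{eq:HL}\\
(1+z^{-1})\,\theta\,\mathcal V(z;q)&=\ssum(-1)^rz^sq^{r^2+2r+2rs+s(s+3)/2}.
\label{eq:Mo}
\end{align}
Both are also stated in \cite[(1.3), (1.12)]{KLL}.

\begin{lemma}
\label{lem:HR}
We have
\begin{align}
\theta V&=\HR{\chi_{-4}(y)}{8},&
\theta A&=\HR{\chi_{-8}(x)}{8},\label{eq:VA}\\
\theta U&=\HR{\chi_{12}(x)\chi_{-4}(y)}{24},&
\theta\psi&=\HR{\chi_{-3}(x)\chi_8(y)}{24}.\label{eq:Upsi}
\end{align}
\end{lemma}

\begin{remark}
The identities \eqref{eq:Upsi} are Chen and Garvan's, and each is proved in
\cite{CG} by its own recurrence. We instead move one wall of the cone of
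summation, a familiar device for indefinite theta series (compare
\cite[Chapter 2]{Zw}).
\end{remark}

\begin{proof}
In \eqref{eq:HL} and \eqref{eq:Mo}, combine the terms $(r,s)$ and
$(-r-1,-s-1)$ for $r,s\ge0$, and put $y=2r+1$ and $x=2y+2s+1$. After division
by $1+z$ or $1+z^{-1}$, the coefficient in both series is
$$
\chi_{-4}(y)\,\frac{z^{s+1}+z^{-s}}{1+z}.
$$
This equals $\chi_{-4}(y)$ at $z=1$, and
$\chi_{-4}(y)\chi_8(x-2y)=\chi_{-8}(x)$ at $z=i$. Thus \eqref{eq:Mo} gives
\eqref{eq:VA}. Writing $(a,e)$ for $(x,y)$, we get from \eqref{eq:HL}
$$
J_1U=\sum_{\substack{0<2e<a\\ a,e\text{ odd}}}\chi_{-4}(e)q^{(a^2-e^2)/8},\qquad
J_1\psi=\sum_{\substack{0<2e<a\\ a,e\text{ odd}}}\chi_{-8}(a)q^{(a^2-e^2)/8}.
$$

Multiply these by $\theta=\sum_t(-1)^tq^{t^2}$ and put $b=e+4t$, $c=e+2t$.
Then $e=2c-b$ and $(-1)^t=\chi_{-4}(bc)$. For $F=U$ or $\psi$ we obtain
\begin{equation}
\label{eq:tern}
\theta J_1F=\sum_{\substack{b<2c\\ a+2b>4c}}W\,q^{Q/8},\qquad Q=a^2+b^2-2c^2.
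\end{equation}
Here $a,b,c$ run over odd integers, $W=\chi_{-4}(c)$ for $U$, and
$W=\chi_{-8}(a)\chi_{-4}(bc)$ for $\psi$.

We claim that the condition $b<2c$ in \eqref{eq:tern} may be replaced by
$a<2c$. Let $\delta(b,c)=\mathbf 1_{b<2c}-\mathbf 1_{0<c}$, which vanishes
unless $|b|>2|c|$. Consequently the sums
$$
S_1=\sum\delta(b,c)\,Wq^{Q/8},\qquad S_2=\sum\delta(a,c)\,Wq^{Q/8},
$$
taken over all odd triples, have finitely many terms for each power of $q$.
Both $\delta$ and $W$ change sign under $(a,b,c)\mapsto(-a,-b,-c)$, and
$a+2b-4c$ is never zero. So imposing $a+2b>4c$ halves each sum, and the
replacement changes \eqref{eq:tern} by $\frac12(S_2-S_1)$. For $U$ we have
$S_1=S_2$, by interchanging $a$ and $b$. For $\psi$ we have $S_1=S_2=0$,
because $W$ is an odd function of $a$ and also of $b$. This proves the claim.

Now put $(a,b,c)=(y+4t,\,x+2t,\,y+2t)$, with $x,y$ odd and $t\in\Z$. The
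conditions $a<2c$ and $a+2b>4c$ become $0<3y<2x$, with $t$ unrestricted, and
$$
3Q=(x+6t)^2+2x^2-3y^2.
$$
The weight $W$ is $(-1)^t\chi_{-4}(y)$ for $U$, and
$(-1)^t\chi_{-4}(x)\chi_8(y)$ for $\psi$. Summing over $t$ by \eqref{eq:euler}
and cancelling $J_1$ gives \eqref{eq:Upsi}.
\end{proof}

\subsection{The coefficients mod $4$}

\begin{theorem}
\label{thm:mod4}
For every $n\ge1$ we have, modulo $4$,
\begin{align}
(-1)^{n-1}N_A(n)&\equiv H(8n-1),\label{eq:A4}\\
v(n-1)&\equiv H(8n-1)+2\,\#\{(x,y)\in R_8(n):\chi_{-4}(xy)=1\},\label{eq:v4}\\
(-1)^{n-1}N_\psi(n)&\equiv H(24n-1)+2\,\#\{(x,y)\in R_{24}(n):\chi_{12}(x)=-1\},
\label{eq:psi4}\\
u(n)&\equiv H(24n-1)+2\,\#\{(x,y)\in R_{24}(n):\chi_{-3}(x)=\chi_{-4}(y)\}.
\label{eq:u4}
\end{align}
\end{theorem}

\begin{proof}
Suppose $F\in\Z[[q]]$ and $\theta F\equiv\HR fM\pmod4$, where $f$ takes the
values $\pm1$. Since $\chi_{-4}(y)y\equiv1\pmod4$, Theorem \ref{thm:H} gives
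$$
\theta\,(F-\mathscr H_M)\equiv\HR{f+\chi_{-4}(x)}{M}\pmod4.
$$
The right side is even and $\theta^{-1}\equiv1\pmod2$, so the factor $\theta$
may be dropped. Therefore
$$
[q^n]F\equiv H(Mn-1)+2\,\#\{(x,y)\in R_M(n):f(x,y)=\chi_{-4}(x)\}\pmod4.
$$
Taking $F=V$ and $F=U$ in Lemma \ref{lem:HR} gives \eqref{eq:v4} and
\eqref{eq:u4}. Next, $\theta$ is unchanged mod $4$ by $q\mapsto-q$. So by
\eqref{eq:sign} we may also take $F=-A(-q)$ with $f=-\chi_{-4}(x)$, and
$F=-\psi(-q)$ with $f=-\chi_{-3}(x)$. These give \eqref{eq:A4} and
\eqref{eq:psi4}.
\end{proof}

\section{Proofs of the mod $4$ conjectures}
\label{sec:proofs}

\subsection{Odd-balanced unimodal sequences}

\begin{proof}[Proof of Theorem \ref{thm:8}]
Lemma \ref{lem:genus} gives $4\mid H(8n-1)$, and so $4\mid N_A(n)$ by
\eqref{eq:A4}. If $\ell\equiv\pm3\pmod8$, then $\leg2\ell=-1$. In that case
$\ell\mid x^2-2y^2$ forces $\ell$ to divide both $x$ and $y$. As
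$\ell^2\nmid8n-1$, the set $R_8(n)$ is empty, and \eqref{eq:v4} gives
$4\mid v(n-1)$.
\end{proof}

\subsection{The spt-function}

Let $E(n)$ be the number of $(x,y)\in R_{24}(n)$ with $\chi_{12}(x)=-1$. Signed
counts of this kind were evaluated by Andrews, Dyson and Hickerson \cite{ADH},
whose use of $\Z[\sqrt6]$ we follow. We need only the parity of $E(n)$, and for
that an involution is enough.

\begin{lemma}
\label{lem:pell}
Let $24n-1=\ell k$, where $\ell$ is prime and $\ell\nmid k$.
\begin{enumerate}
\item[(1)] If $\ell\equiv7,11,13,17\pmod{24}$, then $R_{24}(n)$ is empty.
\item[(2)] If $\ell\equiv1\pmod{24}$, then $E(n)$ is even.
\item[(3)] If $\ell\equiv\pm5\pmod{24}$, then $2E(n)\equiv d(k)\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we have $\leg6\ell=-1$, so $\ell\mid2x^2-3y^2$ would force
$\ell^2\mid 2x^2-3y^2$.

For the other cases, recall that $\Z[\sqrt6]$ is a principal ideal domain with
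units $\pm(5+2\sqrt6)^m$. Put $N=24n-1$. No element has norm $-2N$, because
$-2N\equiv2\pmod3$. So the generators of an ideal $\mathfrak b$ of norm $2N$
have the form $2x+y\sqrt6$ with $2x^2-3y^2=N$, and $x,y$ are odd.
Multiplication by $5+2\sqrt6$ acts by
$$
(x,y)\mapsto(5x+6y,\,4x+5y).
$$
It carries the ray through $(3,-2)$ to the ray through $(3,2)$, so
$\mathfrak b$ has exactly one generator with $3|y|<2x$. Thus $R_{24}(n)$
corresponds bijectively to the conjugate pairs
$\{\mathfrak b,\bar{\mathfrak b}\}$ of ideals of norm $2N$. Moreover
$5x+6y\equiv-x\pmod{12}$. Hence $\lambda(\mathfrak b):=\chi_{12}(x)=\pm1$ does
not depend on the generator, and
$\lambda(\bar{\mathfrak b})=\lambda(\mathfrak b)$.

The prime $\ell$ splits, say $\pm\ell=\pi\bar\pi$ with $\pi=r+s\sqrt6$.
Reducing $r^2-6s^2=\pm\ell$ mod $8$ shows that $s$ is even in case (2) and odd
in case (3). Since $\ell\,\|\,N$, exactly one of $\mathfrak b$ and
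$\bar{\mathfrak b}$ is divisible by $\pi$. Therefore $E(n)$ is the number of
ideals $\mathfrak a$ of norm $2k$ with $\lambda(\pi\mathfrak a)=-1$.

Conjugation permutes the ideals of norm $2k$. It fixes none of them, because
$k$ is prime to $6$ and is not a square. Write $\mathfrak a=(2x'+y'\sqrt6)$,
where $y'$ is necessarily odd. Then $\pi\mathfrak a$ and $\pi\bar{\mathfrak a}$
have generators with $x=rx'+3sy'$ and $x=rx'-3sy'$. As
$\chi_{12}(x+6)=-\chi_{12}(x)$, we obtain
$$
\lambda(\pi\bar{\mathfrak a})=(-1)^s\lambda(\pi\mathfrak a).
$$
In case (2), each pair $\{\mathfrak a,\bar{\mathfrak a}\}$ contributes $0$ or
$2$ to $E(n)$, which is therefore even. In case (3), each pair contributes $1$.
So $2E(n)$ is the number of ideals of norm $2k$, namely
$\sum_{e\mid k}\chi_{24}(e)$. Since $\chi_{24}(k)=\chi_{24}(-\ell)=1$, the
distinct divisors $e$ and $k/e$ together contribute $\pm2$. Hence the sum is
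congruent to $d(k)$ mod $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:24}(1)]
By \eqref{eq:AGL} and \eqref{eq:psi4},
$$
\spt(n)\equiv(-1)^{n-1}N_\psi(n)\equiv H(\ell k)+2E(n)\pmod4.
$$
Apply Lemmas \ref{lem:genus} and \ref{lem:pell}. If $\varepsilon(\ell)=1$, both
terms on the right are divisible by $4$. If $\varepsilon(\ell)=-1$, both are
congruent to $d(k)$, which is even because $k$ is not a square. Either way
their sum is divisible by $4$. Finally, $\psi(q)=\mathcal U(i;q)$ gives
$N_\psi(n)=u(0,4;n)-u(2,4;n)$.
\end{proof}

\subsection{Strongly unimodal sequences}

\begin{proof}[Proof of Theorem \ref{thm:24}(2)]
Here $4\mid H(24n-1)$ by Lemma \ref{lem:genus}, and $R_{24}(n)$ is empty by
Lemma \ref{lem:pell}(1). So \eqref{eq:u4} gives $4\mid u(n)$.

Write $u_a=u(a,4;n)$. Reversing a sequence negates its rank. This shows that
$u_1=u_3$. It also shows that $u_2$ is even, since a rank congruent to $2$ mod
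$4$ is not zero. By part (1) we have $u_0\equiv u_2\pmod4$, so $u_0$ is even
and $4\mid u_0+u_2$. Then $2u_1=u(n)-u_0-u_2$ is divisible by $4$, and
$u_1=u_3$ is even.
\end{proof}

\section{Conclusion}
\label{sec:end}

Each of the conjectures comes down to a class number plus twice a count of
solutions of a Pell equation, as in Theorem \ref{thm:mod4}. Both quantities are
controlled mod $4$ by the single prime $\ell$. This is why the classification
by prime factorization in \cite{CG} can be bypassed, and with it the Hecke
relations.

Chen and Garvan also treat the mock theta functions $\phi_-(q)$, $\sigma(q)$
and $V_1(q)$, which play no part in our proof. For the first, Berndt and Chan's
series \cite[p.~776]{BC} reads $\theta\phi_-=\HR{\chi_{-4}(x)}{24}$. As
observed in \cite{CC}, the identity of Theorem \ref{thm:H} then gives
$\phi_-\equiv-\mathscr H_{24}\pmod4$, so this congruence too is now free of
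computer verification. The coefficients of $\sigma$ and $V_1$ are reduced in
\cite{CG} to $\pm H(12n-1)$ and $\pm H(4n-1)$ mod $4$ by short $2$-dissections
from $\phi_-$ and $A$, and we have nothing to add to that step. In all three
cases Lemma \ref{lem:genus} then yields the congruences in arithmetic
progressions.

\begin{thebibliography}{99}

\bibitem{ADH}
G.~E. Andrews, F.~J. Dyson and D.~Hickerson,
\emph{Partitions and indefinite quadratic forms},
Invent. Math. \textbf{91} (1988), 391--407.

\bibitem{AGL}
G.~E. Andrews, F.~G. Garvan and J.~Liang,
\emph{Self-conjugate vector partitions and the parity of the spt-function},
Acta Arith. \textbf{158} (2013), 199--218.

\bibitem{BC}
B.~C. Berndt and S.~H. Chan,
\emph{Sixth order mock theta functions},
Adv. Math. \textbf{216} (2007), 771--786.

\bibitem{BOPR}
J.~Bryson, K.~Ono, S.~Pitman and R.~C. Rhoades,
\emph{Unimodal sequences and quantum and mock modular forms},
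Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 16063--16067.

\bibitem{CC}
D.~Chen and R.~Chen,
\emph{Generating functions of the Hurwitz class numbers associated with certain
mock theta functions}, arXiv:2107.04809.

\bibitem{CG}
R.~Chen and F.~G. Garvan,
\emph{A proof of the mod $4$ unimodal sequence conjectures and related mock
theta functions}, arXiv:2010.14315.

\bibitem{Cox}
D.~A. Cox,
\emph{Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{HM}
D.~R. Hickerson and E.~T. Mortenson,
\emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I},
Proc. Lond. Math. Soc. (3) \textbf{109} (2014), 382--422.

\bibitem{HL}
K.~Hikami and J.~Lovejoy,
\emph{Torus knots and quantum modular forms},
Res. Math. Sci. \textbf{2} (2015), Art.~2.

\bibitem{Hu}
G.~Humbert,
\emph{Formules relatives aux nombres de classes des formes quadratiques
binaires et positives},
J. Math. Pures Appl. (6) \textbf{3} (1907), 337--449.

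\bibitem{KLL}
B.~Kim, S.~Lim and J.~Lovejoy,
\emph{Odd-balanced unimodal sequences and related functions: parity, mock
modularity and quantum modularity},
Proc. Amer. Math. Soc. \textbf{144} (2016), 3687--3700.

\bibitem{Mo}
E.~T. Mortenson,
\emph{On the dual nature of partial theta functions and Appell--Lerch sums},
Adv. Math. \textbf{264} (2014), 236--260.

\bibitem{Zw}
S.~Zwegers,
\emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
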